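\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
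\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\la}{\lambda}
\newcommand{\on}{\operatorname}

\title[Refined Hikita--Nakajima conjecture: a short proof]{A short proof of the refined Hikita--Nakajima conjecture for parabolic Slodowy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two parabolic subgroups of a complex reductive group determine a Langlands dual pair of parabolic Slodowy varieties. Hoang, Krylov and Matvieievskyi refined the equivariant Hikita--Nakajima conjecture and proved the refinement for these pairs, using localization theorems and category $\cO$ for parabolic $W$-algebras. In this paper we prove the same theorem, in all types, without any representation theory of $W$-algebras. The central character and the classical limit determine the highest weight at a torus fixed point up to an element of the Weyl group of a Levi subgroup. We find this element by comparing the Cartan subquotients for a cocharacter and for its inverse: a trace computation shows that the two weights are as far apart as possible.
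\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic duality and parabolic Slodowy varieties}
Symplectic duality \cite{BLPW} is a largely conjectural pairing of conical symplectic singularities, under which the deformation parameters of each member become the equivariant parameters of the other. We are concerned with a family of such pairs that comes from Langlands duality.

Let $G$ be a connected complex reductive group with a Borel subgroup $B$, a maximal torus $T\subset B$ with Lie algebra $\fh$, and Weyl group $W$. Fix parabolic subgroups $P,Q\supset B$ with Levi factors $L,M\supset T$. Let $P^\vee,Q^\vee,L^\vee,M^\vee$ be the corresponding subgroups of the dual group $G^\vee$, and put $\cP=G/P$, $\cQ^\vee=G^\vee/Q^\vee$. The \emph{parabolic Slodowy variety} $Y=\widetilde S(\fq,\fp)$ is the preimage in $T^*\cP$ of the Slodowy slice $S$ through a regular nilpotent element of $\fm$. Its expected dual is $Y^\vee=\widetilde S(\fp^\vee,\fq^\vee)\subset T^*\cQ^\vee$.

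The variety $Y$ has a deformation $Y_\fX$ over $\fX=(\fl/[\fl,\fl])^*\subset\fh^*$. The same space $\fX$ is the Lie algebra of the connected center $Z_{L^\vee}$ of $L^\vee$, and the torus $\TT=Z_{L^\vee}\times\CC^\times$ acts on $Y^\vee$. We set $R=\CC[\fX,\hbar]$, and we fix a dominant cocharacter $\nu$ of $T$ whose centralizer is $M$.

\subsection{Hikita--Nakajima conjectures}
Let $\cD$ be the natural quantization of $Y_\fX$ and let $\cA$ be its algebra of global sections. Nakajima's equivariant form of Hikita's conjecture \cite{Hi} predicts that the Cartan subquotient $\sC_\nu(\cA)$ is isomorphic to $H^*_\TT(Y^\vee)$ as a graded $R$-algebra. For results on conjectures of this kind in the setting of quiver varieties, see \cite{KTWWY,KS} and the recent preprints \cite{DKK,OAI}. For nilpotent orbits in classical Lie algebras, see \cite{Ho}.

Hoang, Krylov and Matvieievskyi \cite[Section 6]{HKM} showed that the prediction can fail for the pair $(Y,Y^\vee)$. They replaced each of its two sides by the image of a natural map, and proved that the two images agree. This is the \emph{refined Hikita--Nakajima conjecture}, the main theorem of \cite{HKM}. As far as we know, theirs is the only earlier proof.

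\subsection{Main results}
Let $\cA_\fb$ be the algebra $\cA$ in the case $P=B$. It maps naturally to $\cA$. Let $\rho_\fl$ be the half sum of the positive roots of $L$, and put
\begin{gather*}
\Lambda=\CC[\fh^*,\hbar]^{W_M}\otimes_{\CC[\hbar]}\CC[\fh^*,\hbar],\\
\Omega=\{w\in W\mid w^{-1}\Delta_M^+\subset\Delta^+\setminus\Delta_L^+,\ \ w\Delta_L^+\subset\Delta^+\setminus\Delta_M^+\}.
\end{gather*}
Here $\Delta^+,\Delta_L^+,\Delta_M^+$ are the sets of positive roots of $G,L,M$, and $W$ acts linearly on $\fh^*$ and trivially on $\hbar$. Define
\begin{equation}\label{eq:kappa}
\kappa\colon\Lambda\to R^{\Omega},\qquad
s\otimes g\mapsto\Big(s\big(w(\la+\hbar\rho_\fl),\hbar\big)\,g(\la+\hbar\rho_\fl,\hbar)\Big)_{w\in\Omega},
\end{equation}
where $\la\in\fX$. We give a new proof of the following theorem.

\begin{theorem}[{\cite[Sections 1.4 and 9.2]{HKM}}]\label{thm:main}
The graded $R$-algebras
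\begin{equation*}
\on{Im}\big(H^*_{\TT}(T^*\cQ^\vee)\to H^*_\TT(Y^\vee)\big),\qquad
\on{Im}\big(\sC_\nu(\cA_\fb)\to\sC_\nu(\cA)\to\Gamma(Y_\fX^\nu,\sC_\nu(\cD))\big)
\end{equation*}
are isomorphic. More precisely, both are naturally quotients of $\Lambda$, and both are isomorphic to $\on{Im}\kappa$ as graded $\Lambda$-algebras.
\end{theorem}

We also obtain the commutative diagram of \cite{HKM} that underlies this statement (Proposition \ref{prop:diagram}) and its version for $\hbar=0$ (Corollary \ref{cor:classical}).

\subsubsection{Idea of the proof}
As in \cite{KS,HKM}, we restrict both sides to torus fixed points, which are labeled by $\Omega$. The cohomological side is a routine computation. On the quantum side, each $w\in\Omega$ gives two weights, one for $\nu$ and one for $-\nu$. The central character and the classical limit force them to have the form
\[
w(\la+\hbar u_+\rho_\fl)\quad\text{and}\quad w(\la+\hbar u_-\rho_\fl),\qquad u_\pm\in W_L.
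\]
The whole difficulty is to find $u_+$. A local computation expresses the difference of the two weights, paired with $\nu$, through the tangent space at the fixed point. The result is
\[
\langle u_+\rho_\fl-u_-\rho_\fl,\,w^{-1}\nu\rangle=2\langle\rho_\fl,\,w^{-1}\nu\rangle .
\]
Since $w^{-1}\nu$ is strictly dominant for $L$, this is the largest value that the left side can take. It is attained only when $u_\pm\rho_\fl=\pm\rho_\fl$.

\subsubsection{Comparison with earlier work}
In \cite[Section 7]{HKM} the weights are computed as highest weights of simple modules. That computation relies on:
\begin{itemize}
\item abelian localization for parabolic $W$-algebras, and the structure of category $\cO$ for symplectic resolutions \cite{BLPW};
\item the surjectivity theorem of Borho and Brylinski \cite{BoBr};
\item Webster's equivalence \cite{We} with singular blocks of parabolic category $\cO$, and the classification of simple modules in those blocks;
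\item a homogenized version of the highest weight theory of Brundan, Goodwin and Kleshchev \cite{BGK}.
\end{itemize}
We use none of these; Section \ref{sec:hw} replaces all of them. Our inputs are the construction of the quantizations and the classical facts recalled in Sections \ref{sec:prelim} and \ref{sec:cohom}.

Several ingredients are not new, although we prove them here. The labeling of fixed points, the cohomological computation, and the use of the central character together with the classical limit come from \cite{HKM}. Lemma \ref{lem:trace} is a form of the known principle that highest weights are shifted by half the sum of the attracting tangent weights; see Webster's appendix to \cite{KMP} and \cite[Section 5]{L2}. The isomorphism in Proposition \ref{prop:W} is a homogenized special case of \cite[Theorem 4.3]{BGK}. Our contribution is the extremal argument of Proposition \ref{prop:hw}, which shows that one number determines the entire weight, together with the short derivation of Proposition \ref{prop:W}.

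\subsection{Structure of the paper}
Section \ref{sec:prelim} introduces the varieties, their fixed points and their quantizations. Section \ref{sec:cohom} treats the cohomological side and Section \ref{sec:hw} the quantum side. We compare them in Section \ref{sec:main}. Appendix \ref{app} proves a standard fact about Cartan subquotients of sheaves.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic Slodowy varieties}\label{ssec:slodowy}
We identify $\fg^*$ with $\fg$ by a nondegenerate invariant form, so that $\fX$ becomes the center of $\fl$. Let $B_M=B\cap M$, and let $\fn_P$ and $\fn_M$ be the nilradicals of $\fp$ and $\fb_M$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fm$, where $e$ is a sum of simple root vectors, one for each simple root of $\fm$, and $h\in\fh$. Then $S=e+\fg^f$.

The variety $T^*_\fX\cP=G\times^P(\fX\oplus\fn_P)$ is a deformation of $T^*\cP$ over $\fX$. Its points are pairs $(\fp',x)$, with $\fp'\in\cP$ and $x$ in the solvable radical of $\fp'$. Put $\mu(\fp',x)=x$. Then $Y_\fX=\mu^{-1}(S)$, and $Y$ is its fiber over $0\in\fX$. The slice $S$ is transversal to all $G$-orbits \cite[Section 2.2]{GG}. Hence $Y_\fX\to\fX$ is smooth, and $Y$ is symplectic.

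Two commuting copies of $\CC^\times$ act on $Y_\fX$. One is $\nu$. The other is the \emph{Kazhdan action}, in which $t$ acts by $h(t)\in T$ followed by $x\mapsto t^{-2}x$. As $t\to\infty$, it contracts $S$ to $e$ and $\fX$ to $0$. The word \emph{weight} refers to the first action and the word \emph{degree} to the second. For a finite-dimensional representation $V$ of $\nu$, let $N(V)$ be the sum of its positive weights, counted with multiplicity.

We need the following classical facts about the Kostant slice $S^\nu=e+\fm^f$ of $\fm$; see \cite{Ko} and \cite[Section 3]{Ri}.
\begin{itemize}
\item[(K)] The slice $S^\nu$ consists of regular elements of $\fm$ and maps isomorphically onto $\fh^*/W_M$. Its preimage in the Grothendieck--Springer resolution $\widetilde\fm=M\times^{B_M}\fb_M$ maps isomorphically onto $\fh^*$.
\end{itemize}

\subsection{Torus fixed points}
The first condition in the definition of $\Omega$ says that $w\fp\cap\fm=\fb_M$, so it depends only on the coset $wW_L$. It implies that $w^{-1}\nu$ is regular for $L$. The second condition says that
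\begin{equation}\label{eq:dominant}
\langle\alpha,w^{-1}\nu\rangle>0\quad\text{for all }\alpha\in\Delta_L^+,
\end{equation}
so it selects exactly one element of each such coset. It follows that $\Omega$ is a set of representatives for the free double cosets in $W_M\backslash W/W_L$, which are the labels used in \cite{HKM}.

\begin{lemma}\label{lem:fixed}
\leavevmode
\begin{itemize}
\item[(a)] We have $Y_\fX^\nu=\bigsqcup_{w\in\Omega}F_w$, where each $F_w$ maps isomorphically onto $\fX$. The point of $F_w$ over $0$ is $y_w=(w\fp,e)$.
\item[(b)] The map $\mu\colon F_w\to S^\nu=\fh^*/W_M$ is $\la\mapsto W_Mw\la$.
\item[(c)] We have $N(T_{y_w}Y)=N(\fg^f)-2\langle w\rho_\fl,\nu\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\fp',x)$ be a fixed point. Then $\fp'\cap\fm$ is a parabolic subalgebra of $\fm$, and $x\in S^\nu$ lies in its solvable radical. So $\on{ad}x$ maps $\fp'\cap\fm$ into its nilradical, and $\dim\fm^x$ is at least the dimension of a Levi factor of $\fp'\cap\fm$. As $x$ is regular in $\fm$, the subalgebra $\fp'\cap\fm$ is a Borel subalgebra. Conjugating it to $\fb_M$, we see that $\fp'$ lies in the closed orbit $M\cdot w\fp\simeq M/B_M$ for a unique $w\in\Omega$.

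Over this orbit, the fixed locus of $T^*_\fX\cP$ is $M\times^{B_M}(w\fX\oplus\fn_M)$. This is the base change of $\widetilde\fm\to\fh^*$ along $w\colon\fX\to\fh^*$. Now (a) and (b) follow from (K).

By transversality, $T_{y_w}Y$ is the kernel of a surjection $T_{y_w}(T^*\cP)\to\fg/\fg^f$. The source has the same weights as $\fg/w\fl$. Therefore $N(T_{y_w}Y)=N(\fg^f)-N(w\fl)$, and $N(w\fl)=2\langle w\rho_\fl,\nu\rangle$ by \eqref{eq:dominant}.
\end{proof}

\subsection{Quantizations}\label{ssec:quant}
Let $\cU_\hbar$ be the enveloping algebra of $\fg$ with relations $xy-yx=\hbar[x,y]$. The root space $\fg_\alpha\subset\cU_\hbar$ has weight $\langle\alpha,\nu\rangle$, the $i$-eigenspace $\fg(i)$ of $\on{ad}h$ has degree $i+2$, and $\hbar$ has degree $2$. We identify the center $Z_\hbar$ of $\cU_\hbar$ with $\CC[\fh^*,\hbar]^W$ by the Harish-Chandra isomorphism. Thus $z$ acts by $z(\xi+\hbar\rho_\fg,\hbar)$ on a module of highest weight $\xi$.

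Let $\cD_\cP$ be the sheaf of $P/[P,P]$-invariant homogenized microlocal differential operators on $G/[P,P]$. It quantizes $T^*_\fX\cP$ and receives a homomorphism from $\cU_\hbar$. We normalize its $R$-algebra structure so that the fiber at $(\la,1)$ consists of operators twisted by $\la+\rho_\fg-\rho_\fl$. When this weight is a character of $P$, these are the operators on the line bundle $G\times^P\CC_{\la+\rho_\fg-\rho_\fl}$.

Put $\chi=(e,-)$, and choose a $\nu$-stable subspace $\ell\subset\fg(-1)$ that is Lagrangian for the form $\chi([-,-])$. Since $\fm\cap\fg(-1)=0$, the sum of the positive weight spaces will do. Let $U_\ell\subset G$ be the unipotent group with Lie algebra $\fu_\ell=\ell\oplus\bigoplus_{i\leqslant-2}\fg(i)$. Quantum Hamiltonian reduction by $(U_\ell,\chi)$ turns $\cU_\hbar$ into the finite $W$-algebra
\[
\cW=\big(\cU_\hbar/\cU_\hbar\{x-\chi(x)\mid x\in\fu_\ell\}\big)^{U_\ell},
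\]
and it turns $\cD_\cP$ into the sheaf $\cD$. We get a homomorphism $\Phi\colon\cW\to\cA=\Gamma(Y_\fX,\cD)$ that preserves weights and degrees. We use three properties of this construction.

\begin{itemize}
\item[(Q1)] The algebra $\cW$ has no elements of negative degree, and $\cW/\hbar\cW=\CC[S]$ \cite[Theorem 4.1]{GG}. The sheaf $\cD$ is a sheaf of graded $R$-algebras in the conical topology, it is flat over $\CC[\hbar]$, and $\cD/\hbar\cD=\cO_{Y_\fX}$. Modulo $\hbar$ we have $\Phi=\mu^*$. See \cite[Sections 3.3, 3.4, 5.2]{L1}.

\item[(Q2)] For $z\in Z_\hbar$ we have $\Phi(z)=z(\la+\hbar\rho_\fl,\hbar)\in R$. By homogeneity and density, it suffices to check this on the line bundles above. There $Z_\hbar$ acts as on a module of lowest weight $\la+\rho_\fg-\rho_\fl$, that is, by evaluation at $\la-\rho_\fl$. This point is $W_L$-conjugate to $\la+\rho_\fl$.

\item[(Q3)] View $\nu$ as an element of $\fh$. Since $[\fu_\ell,\nu]\subset\fu_\ell\cap\ker\chi$, its class is an element $\eta\in\cW$ of weight $0$ and degree $2$. Modulo $\hbar$, it is the restriction to $S$ of the linear function $\nu$. For a local section $a$ of $\cD$ of weight $k$ we have $[\Phi(\eta),a]=k\hbar a$, because the same holds in $\cD_\cP$.
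\end{itemize}

For $P=B$, the algebra $\cA$ is $\cA_\fb=\cW\otimes_{Z_\hbar}\CC[\fh^*,\hbar]$ \cite[Section 5.2]{L1}; the reader may take this as the definition of $\cA_\fb$. The natural map $\cA_\fb\to\cA$ is $\Phi\otimes j$, where
\[
j\colon\CC[\fh^*,\hbar]\twoheadrightarrow R,\qquad j(g)=g(\la+\hbar\rho_\fl,\hbar).
\]
It is well defined by (Q2).

\subsection{Cartan subquotients}
For an algebra $D=\bigoplus_kD_k$ graded by weights, put
\[
\sC_\nu(D)=D_0\Big/\sum_{k>0}D_{-k}D_k,\qquad \sC_{-\nu}(D)=D_0\Big/\sum_{k>0}D_kD_{-k}.
\]
These constructions commute with base change along central subalgebras of weight zero, and in particular with reduction modulo $\hbar$. If $D=\CC[U]$ for an affine variety $U$, both give the functions on the fixed subscheme $U^\nu$.

The sheaves $\sC_{\pm\nu}(\cD)$ live on $Y_\fX^\nu$ \cite[Section 5.2]{L2}. For an affine open set $U\subset Y_\fX$ stable under both actions, their sections over $U^\nu$ are the inverse limits of $\sC_{\pm\nu}(\cD(U)/\hbar^n)$, taken degree by degree. The next lemma is standard; compare \cite[Section 5.1]{BLPW} and \cite[Section 5.2]{L2}. We prove it in Appendix \ref{app}.

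\begin{lemma}\label{lem:local}
For each $w\in\Omega$ there is an affine open set $U$, stable under both actions, such that $U^\nu=F_w$ and the maps $R/\hbar^n\to\sC_{\pm\nu}(\cD(U)/\hbar^n)$ are isomorphisms for all $n$.
\end{lemma}

Thus $\Gamma(Y_\fX^\nu,\sC_{\pm\nu}(\cD))=R^\Omega$. Composing with $\Phi$ and projecting to the factor $w$, we get graded homomorphisms
\[
\psi_w^\pm\colon\sC_{\pm\nu}(\cW)\to R .
\]
By (Q1) and (K), we have $\sC_{\pm\nu}(\cW)/\hbar=\CC[S^\nu]=\CC[\fh^*]^{W_M}$. By Lemma \ref{lem:fixed}(b),
\begin{equation}\label{eq:classical}
\psi_w^\pm\text{ reduces modulo $\hbar$ to the map }\CC[\fh^*]^{W_M}\to\CC[\fX],\quad s\mapsto s(w\la).
\end{equation}

\section{Equivariant cohomology}\label{sec:cohom}
Apply Section \ref{ssec:slodowy} to $(G^\vee,Q^\vee,P^\vee)$ in place of $(G,P,Q)$. We obtain a regular nilpotent $e^\vee\in\fl^\vee$, the slice $S^\vee$ and the variety $Y^\vee$. The Lie algebra of $T^\vee$ is $\fh^*$, and the semisimple element of the $\mathfrak{sl}_2$-triple is $2\rho_\fl$. So $\TT$ acts on $Y^\vee$ through the homomorphism
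\[
\TT\to T^\vee\times\CC^\times,\qquad(z,t)\mapsto(z\cdot(2\rho_\fl)(t),\,t),
\]
where the last factor dilates the fibers of $T^*\cQ^\vee$ by $t^{-2}$. Let $\tau$ be the coordinate on $\on{Lie}\CC^\times$, and put $\hbar=2\tau$. Then $H^*_\TT(\mathrm{pt})=R$, and the map $H^*_{T^\vee\times\CC^\times}(\mathrm{pt})\to H^*_\TT(\mathrm{pt})$ is $j$. All cohomology has complex coefficients.

Borel's presentation (see \cite{AF}) reads
\[
H^*_{T^\vee\times\CC^\times}(T^*\cQ^\vee)=\CC[\fh^*,\hbar]^{W_M}\otimes_{\CC[\fh^*,\hbar]^W}\CC[\fh^*,\hbar].
\]
The first factor is generated over $\CC[\hbar]$ by the characteristic classes of the $Q^\vee$-bundle $G^\vee\to\cQ^\vee$, and the second consists of equivariant parameters. The ring $H^*_\TT(T^*\cQ^\vee)$ is the base change of this ring along $j$. Hence the two rings have the same image in $H^*_\TT(Y^\vee)$, and we have a surjection $a\colon\Lambda\twoheadrightarrow H^*_\TT(T^*\cQ^\vee)$.

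\begin{prop}\label{prop:cohom}
The $\TT$-fixed points of $Y^\vee$ are the points $(w^{-1}\fq^\vee,e^\vee)$, $w\in\Omega$. The restriction $H^*_\TT(Y^\vee)\to R^\Omega$ to these points is injective, and the composition
\[
\Lambda\xrightarrow{a}H^*_\TT(T^*\cQ^\vee)\to H^*_\TT(Y^\vee)\to R^\Omega
\]
equals $\kappa$.
\end{prop}

\begin{proof}
Choose a dominant cocharacter $\nu^\vee$ of $T^\vee$ with centralizer $L^\vee$. Passing to the dual data replaces $\Omega$ by $\Omega^{-1}$. So by Lemma \ref{lem:fixed}(a) the listed points are the $\nu^\vee$-fixed points of $Y^\vee$. They are visibly fixed by $\TT$.

For $n\gg0$, the cocharacter $t\mapsto(\nu^\vee(t),t^{-n})$ of $\TT$ has the same finite fixed set, and it contracts $S^\vee$ to $e^\vee$ as $t\to0$. Since $Y^\vee\to S^\vee$ is projective, every point of $Y^\vee$ has a limit. By the Bia\l ynicki-Birula theorem, a smooth quasi-projective variety with such an action is paved by affine spaces \cite{BB}, \cite[Section 1]{HRV}. So $Y^\vee$ has no odd cohomology, and $H^*_\TT(Y^\vee)$ is free over $R$. By the localization theorem the kernel of the restriction to fixed points is a torsion module, hence it is zero.

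Finally, $T^\vee$ acts on the fiber of $G^\vee\to\cQ^\vee$ over $w^{-1}Q^\vee$ through $t\mapsto wtw^{-1}$. Therefore $s\otimes g$ restricts at this point to the function $s(w\xi,\hbar)g(\xi,\hbar)$, where $\xi\in\fh^*$. Substituting $\xi=\la+\hbar\rho_\fl$ gives \eqref{eq:kappa}.
\end{proof}

\section{Cartan subquotients: case of parabolic $W$-algebras}\label{sec:hw}

\subsection{Opposite cocharacters}
The value of $\psi_w^+$ on $\eta$ depends on the normalization of $\eta$. The difference $\psi_w^--\psi_w^+$ does not, and it can be read off from the Poisson bracket.

\begin{lemma}\label{lem:trace}
For $w\in\Omega$ we have $\psi_w^-(\eta)-\psi_w^+(\eta)=\hbar\,N(T_{y_w}Y)$.
\end{lemma}

\begin{proof}
Put $y=y_w$, take $U$ as in Lemma \ref{lem:local}, and work in $\cD(U)/\hbar^2$. By the definition of $\psi_w^+$, there is a finite expression
\[
\Phi(\eta)=\psi_w^+(\eta)+\sum_ia_ib_i,
\]
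where each $b_i$ has positive weight and $a_i$ has the opposite weight. The products $b_ia_i$ vanish in $\sC_{-\nu}$, and $[a_i,b_i]=\hbar\{a_i,b_i\}$. Hence
\[
\psi_w^-(\eta)-\psi_w^+(\eta)\equiv\hbar\sum_i\{a_i,b_i\}|_{F_w}\pmod{\hbar^2}.
\]
The left side has degree $2$, so it equals $c\hbar$ for the constant $c=\sum_i\{a_i,b_i\}(y)$.

Let $v\in\CC[U]$ have weight $k>0$. Since $\psi_w^+(\eta)$ is central, (Q3) gives
\[
kv=\sum_i\{a_i,v\}\,b_i+\sum_ia_i\,\{b_i,v\}.
\]
The functions $a_i$, $b_i$ and $\{b_i,v\}$ have nonzero weight, so they vanish at $y$. Taking differentials at $y$, we get
\[
k\,dv=\sum_i\{a_i,v\}(y)\,db_i .
\]
Let $V$ be the positive weight part of $T^*_yU$. We have written the operator that multiplies the weight $k$ part of $V$ by $k$ as a sum of operators of rank at most one, whose traces are $\{a_i,b_i\}(y)$. Hence $c=N(T_y^*U)$. This equals $N(T_yY)$, because $\nu$ acts trivially on $\fX$ and preserves the symplectic form of $Y$.
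\end{proof}

\subsection{Homomorphisms with a given central character}

\begin{lemma}\label{lem:rigid}
Let $w\in W$, and let $\varphi\colon\CC[\fh^*,\hbar]^{W_M}\to R$ be an algebra homomorphism. Suppose that $\varphi(z)=z(\la+\hbar\rho_\fl,\hbar)$ for all $z\in Z_\hbar$, and that $\varphi(s)\equiv s(w\la,0)$ modulo $\hbar$ for all $s$. Then there is $u\in W_L$ such that
\[
\varphi(s)=s\big(w(\la+\hbar u\rho_\fl),\hbar\big)\quad\text{for all }s.
\]
\end{lemma}

\begin{proof}
The map $\varphi$ is $\CC[\hbar]$-linear, so it is given by a morphism $\phi\colon\fX\oplus\CC\to\fh^*/W_M$. By the first assumption, $\fX\oplus\CC$ is covered by the finitely many closed sets
\[
\{(\la,\hbar)\mid\phi(\la,\hbar)=W_Mv(\la+\hbar\rho_\fl)\},\qquad v\in W.
\]
By irreducibility one of them is the whole space; fix such a $v$. By the second assumption, $v\la\in W_Mw\la$ for all $\la\in\fX$. Using irreducibility again, we may change $v$ within $W_Mv$ so that $v\la=w\la$ for all $\la\in\fX$. Then $u=w^{-1}v$ fixes $\fX$ pointwise, so $u\in W_L$.
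\end{proof}

\subsection{The Cartan subquotient of the finite $W$-algebra}

\begin{prop}\label{prop:W}
For each sign there is a unique isomorphism of $Z_\hbar$-algebras
\[
\theta^\pm\colon\sC_{\pm\nu}(\cW)\xrightarrow{\sim}\CC[\fh^*,\hbar]^{W_M}
\]
that reduces modulo $\hbar$ to the isomorphism $\CC[S^\nu]=\CC[\fh^*]^{W_M}$ of \textup{(K)}. It is graded, and
\begin{equation}\label{eq:c}
\theta^\pm(\eta)=\nu+c_\pm\hbar\quad\text{for constants $c_\pm$ with}\quad c_--c_+=N(\fg^f).
\end{equation}
\end{prop}

\begin{proof}
The algebra $\cW$ does not depend on $P$, so we may take $P=B$. Then $R=\CC[\fh^*,\hbar]$, $\rho_\fl=0$ and $1\in\Omega$. Put $C=\sC_{\pm\nu}(\cW)$ and $\theta^\pm=\psi_1^\pm\colon C\to\CC[\fh^*,\hbar]$. This map is $Z_\hbar$-linear by (Q2). By \eqref{eq:classical}, it reduces modulo $\hbar$ to the inclusion $\CC[\fh^*]^{W_M}\subset\CC[\fh^*]$. As the target has no $\hbar$-torsion, the kernel $K$ satisfies $K=\hbar K$. It is graded in nonnegative degrees, so $K=0$. We thus regard $C$ as a subalgebra of $\CC[\fh^*,\hbar]$ containing $Z_\hbar=\CC[\fh^*,\hbar]^W$.

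Let $W'\subset W$ be the subgroup fixing $C$ pointwise. Reducing modulo $\hbar$ shows that $W'\subset W_M$. On the other hand, $C/\hbar C=\CC[\fh^*]^{W_M}$ is free of rank $[W:W_M]$ over $\CC[\fh^*]^W$ by Chevalley's theorem. By the graded Nakayama lemma, $C$ is spanned over $Z_\hbar$ by $[W:W_M]$ elements. Galois theory now gives
\[
[W:W']=[\on{Frac}C:\on{Frac}Z_\hbar]\leqslant[W:W_M].
\]
Hence $W'=W_M$ and $C\subset\CC[\fh^*,\hbar]^{W_M}$. This inclusion is surjective modulo $\hbar$, so it is an equality.

Uniqueness follows from Lemma \ref{lem:rigid} with $L=T$ and $w=1$, applied to the automorphism relating two such isomorphisms. The element $\theta^\pm(\eta)$ has degree $2$ and reduces to $\nu$ by (Q3), so it has the form $\nu+c_\pm\hbar$. Lemmas \ref{lem:trace} and \ref{lem:fixed}(c) for $P=B$ give $c_--c_+=N(\fg^f)$.
\end{proof}

\begin{rmk}
The identification of $\sC_\nu(\cW)$ that \cite[Section 7.2]{HKM} takes from \cite{BGK} has the two properties that characterize $\theta^+$. So it coincides with $\theta^+$, and our action of $\Lambda$ is the one considered there.
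\end{rmk}

\subsection{Highest weights}
We return to an arbitrary $P$, and we use $\theta^\pm$ to view $\psi_w^\pm$ as homomorphisms $\CC[\fh^*,\hbar]^{W_M}\to R$.

\begin{prop}\label{prop:hw}
For $w\in\Omega$ we have $\psi_w^\pm(s)=s\big(w(\la\pm\hbar\rho_\fl),\hbar\big)$.
\end{prop}

\begin{proof}
By (Q2) and \eqref{eq:classical}, Lemma \ref{lem:rigid} applies to $\psi_w^\pm$. It gives $u_\pm\in W_L$ such that $\psi_w^\pm(s)=s(w(\la+\hbar u_\pm\rho_\fl),\hbar)$. Evaluating on $\eta$ and using \eqref{eq:c}, we get
\[
\psi_w^-(\eta)-\psi_w^+(\eta)=\hbar\big(N(\fg^f)+\langle u_-\rho_\fl-u_+\rho_\fl,\,w^{-1}\nu\rangle\big).
\]
By Lemmas \ref{lem:trace} and \ref{lem:fixed}(c), the same difference equals $\hbar\big(N(\fg^f)-2\langle\rho_\fl,w^{-1}\nu\rangle\big)$. Therefore
\[
\big\langle(\rho_\fl-u_+\rho_\fl)+(\rho_\fl+u_-\rho_\fl),\,w^{-1}\nu\big\rangle=0 .
\]
Here $\rho_\fl-u_+\rho_\fl$ is the sum of the roots in $\Delta_L^+\setminus u_+\Delta_L^+$, and $\rho_\fl+u_-\rho_\fl$ is the sum of the roots in $\Delta_L^+\cap u_-\Delta_L^+$. By \eqref{eq:dominant}, each of these roots pairs strictly positively with $w^{-1}\nu$. So both sums are empty, and $u_\pm\rho_\fl=\pm\rho_\fl$.
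\end{proof}

\section{Refined equivariant Hikita--Nakajima conjecture for $\widetilde S(\fq,\fp)$}\label{sec:main}

\subsection{Main result}
We have $\sC_\nu(\cA_\fb)=\sC_\nu(\cW)\otimes_{Z_\hbar}\CC[\fh^*,\hbar]$. So $(\theta^+)^{-1}\otimes\on{id}$ defines a surjection $b\colon\Lambda\twoheadrightarrow\sC_\nu(\cA_\fb)$. We match the fixed point $(w\fp,e)$ of $Y$ with the fixed point $(w^{-1}\fq^\vee,e^\vee)$ of $Y^\vee$.

\begin{prop}\label{prop:diagram}
This diagram of graded algebras commutes:
\begin{equation*}
\xymatrix{
H^*_\TT(T^*\cQ^\vee)\ar[r]&H^*_\TT(Y^\vee)\ar[r]&H^*_\TT\big((Y^\vee)^\TT\big)\ar@{=}[d]\\
\Lambda\ar[u]^{a}\ar[d]_{b}\ar[rr]^{\kappa}&&R^\Omega\\
\sC_\nu(\cA_\fb)\ar[r]&\sC_\nu(\cA)\ar[r]&\Gamma\big(Y_\fX^\nu,\sC_\nu(\cD)\big)\ar@{=}[u]
}
\end{equation*}
\end{prop}

\begin{proof}
The upper half is Proposition \ref{prop:cohom}. The lower path sends $s\otimes g$ to $(\psi_w^+(s)\,j(g))_{w\in\Omega}$, which is $\kappa(s\otimes g)$ by Proposition \ref{prop:hw}.
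\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $a$ and $b$ are surjective, and the second arrow in the top row is injective by Proposition \ref{prop:cohom}. So the diagram identifies both algebras in the theorem with $\on{Im}\kappa$.
\end{proof}

Taking images does not commute with specialization, so the version of the theorem for $\hbar=0$ needs to be stated separately.

\begin{cor}\label{cor:classical}
The graded $\CC[\fX]$-algebras
\[
\on{Im}\big(H^*_{Z_{L^\vee}}(T^*\cQ^\vee)\to H^*_{Z_{L^\vee}}(Y^\vee)\big),\qquad
\on{Im}\big(\CC[(S\times_{\fh^*/W}\fX)^\nu]\to\CC[Y_\fX^\nu]\big)
\]
are isomorphic.
\end{cor}

\begin{proof}
Both are the image of the map $\CC[\fh^*]^{W_M}\otimes\CC[\fX]\to\CC[\fX]^\Omega$ given by $s\otimes g\mapsto(s(w\la)g(\la))_w$. For the second algebra this is Lemma \ref{lem:fixed}(a),(b). For the first, repeat the proof of Proposition \ref{prop:cohom} with $Z_{L^\vee}$ in place of $\TT$; we have already shown that $Y^\vee$ has no odd cohomology.
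\end{proof}

\subsection{Conventions}
Every cocharacter of $T$ with centralizer $M$ is dominant for a suitable $B$, and $Q$ is then the parabolic subgroup it defines. So our assumption on $\nu$ loses no generality. One may instead keep $Q^\vee$ and replace $\nu$ by $-\nu$. Proposition \ref{prop:hw} covers this case too, and gives the same theorem with $\hbar=-2\tau$ and with $-\rho_\fl$ in place of $\rho_\fl$ in $j$ and $\kappa$.

Our signs are those of the worked example in \cite[Appendix A]{HKM}. There $G=\on{SL}_4$, $Q=B$, and $L$ has blocks of sizes $1$ and $3$. Writing weights modulo $(1,1,1,1)$ and $\la=(x,0,0,0)$, we find that the points $w(\la+\hbar\rho_\fl)$, $w\in\Omega$, are
\[
(x,\hbar,0,-\hbar),\quad(\hbar,x,0,-\hbar),\quad(\hbar,0,x,-\hbar),\quad(\hbar,0,-\hbar,x).
\]
These agree with the shifted highest weights computed there from explicit modules.

\appendix
\section{Cartan subquotients at isolated fixed points}\label{app}

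\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $U\subset Y_\fX$ be the preimage of the $T$-stable big cell of $\cP$ centered at $w\fp$. It is affine and stable under both actions. The $\nu$-fixed points of the cell lie in $M\cdot w\fp$, so $U^\nu\subset F_w$. The Kazhdan action contracts $F_w$ to $y=y_w$. Hence $U^\nu=F_w$, and the same holds for every smaller stable neighborhood of $y$. We treat $\sC_\nu$; the case of $\sC_{-\nu}$ is symmetric.

Choose local coordinates at $y$ in $\CC[U]$ that are homogeneous for both actions, and let $b_1,\dots,b_r$ be those of positive weight. Every monomial of positive weight involves some $b_i$. So near $y$ the $b_i$ form a regular sequence, and the ideal they generate contains all functions of positive weight. After inverting an invariant function that is nonzero at $y$, we may assume that this holds on $U$.

Put $D=\cD(U)/\hbar^n$ and $J=D\cdot D_{>0}$, and lift the $b_i$ to elements of $D$ of the same weights. An element of weight $k>0$ lies in $\sum_iDb_i+\hbar D_k$. Since $\hbar$ is nilpotent, it follows that $J=\sum_iDb_i$. Suppose that $\sum_id_ib_i\in\hbar D$. The relations among the members of a regular sequence are the Koszul relations, so $d_i=\sum_md_{im}b_m+\hbar d_i'$ with $d_{im}=-d_{mi}$. Then
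\[
\sum_id_ib_i=\sum_{i<m}d_{im}[b_m,b_i]+\hbar\sum_id_i'b_i\in\hbar J,
\]
because $[b_m,b_i]\in\hbar D_{>0}$. Thus $J\cap\hbar D=\hbar J$. As $D$ is flat over $\CC[\hbar]/\hbar^n$, so is $D/J$, and so is its weight zero summand $\sC_\nu(D)$.

Finally, $\sC_\nu(D)/\hbar$ is the algebra of functions on the fixed subscheme of $U$. This subscheme is smooth because $U$ is, so it is $F_w\simeq\fX$. Hence $R/\hbar^n\to\sC_\nu(D)$ is a map of flat $\CC[\hbar]/\hbar^n$-modules that is an isomorphism modulo $\hbar$. It is therefore an isomorphism.
\end{proof}

\end{document}
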